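\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Leb{\mathop{\rm Leb}\nolimits}
\def\PP{\mathcal{P}}

\begin{document}

\title{Mean-shift contamination with unknown symmetric noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a location parameter in $\R^d$ when a fraction $\eps<1/2$ of the observations is moved by arbitrary shifts, independent of the noise. The consistent estimators available in this model require a noise distribution which is known or Gaussian. We show that symmetry can replace this knowledge. A single minimum contrast estimator is consistent for every symmetric noise whose characteristic function vanishes only on a null subset of each line through the origin. For sub-Gaussian noise its error is at most of order $\sqrt{d/n}+\eps/\sqrt{\log(e+n\eps^2/d)}$. In fixed dimension this is the minimax rate of the Gaussian model, so that ignoring the noise distribution and $\eps$ costs only a constant factor. We also prove that, for unknown symmetric sub-Gaussian noise, any fixed accuracy can be reached in time polynomial in $d$.
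\end{abstract}

\noindent{\bf AMS 2020 subject classifications.} Primary 62G35, 62G05; secondary 62C20, 68Q32.\\
\noindent{\bf Key words and phrases.} Characteristic function, empirical null, identifiability, mean-shift contamination, minimax rate, robust estimation, sum of squares, symmetry.

\section{Introduction}

In the mean-shift contamination model one observes independent copies $X_1,\dots,X_n$ of
\begin{equation}\label{model}
X=\theta+Z+\Gamma,\qquad P(\Gamma\neq0)\leq\eps<1/2,
\end{equation}
where $\theta\in\R^d$ is the parameter of interest, $Z$ is a noise, and the shift $\Gamma$ is independent of $Z$ and otherwise arbitrary. In large-scale testing, (\ref{model}) is the two-groups model and $\theta$ is the center of the empirical null of Efron (2004). In robust statistics it is a structured version of the model of Huber (1964), in which the outliers are unrestricted. In Huber's model an error of order $\eps$ remains whatever the sample size, even for Gaussian noise, see Chen, Gao \& Ren (2018). The interest of (\ref{model}) is that this error can be removed.

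Most of the literature concerns Gaussian noise. Cai \& Jin (2010) obtained optimal rates under smoothness conditions on the shifts, and Carpentier {\it et al.} (2021) treated shifts of known sign. For arbitrary shifts, $d=1$ and $\eps$ bounded away from $1/2$, Kotekal \& Gao (2025) (KG in the sequel) proved that the minimax error is of order
\begin{equation}\label{KGrate}
\frac1{\sqrt n}+\frac{\eps}{\sqrt{\log(e+n\eps^2)}}
\end{equation}
times the standard deviation, which may be unknown. Confidence intervals are studied by Wang, Chai \& Gao (2026). For $Z\sim N(0,I_d)$, Diakonikolas, Iakovidis, Kane \& Pittas (2025) (DIKP) gave a polynomial time estimator with nearly optimal sample size.

Two recent papers leave the Gaussian case. Kalavasis {\it et al.} (2026) give efficient algorithms for a known noise with slowly decaying characteristic function. Diakonikolas, Iakovidis, Kane \& Liu (2026) (DIKL) determine the sample complexity, up to a polynomial, for a general known noise. Their estimator, which is analyzed for $\eps<1/3$, divides the empirical characteristic function by that of $Z$. It therefore needs this function, or a sample of pure noise. KG (Remark 1) also stress that the deconvolution approach rests on exact knowledge of the standardized noise. It is then natural to ask whether $\theta$ can be estimated consistently when the law of $Z$ is an unknown element of a nonparametric class. To our knowledge this question has remained open, even for $d=1$. Tail conditions alone are not enough, see Section \ref{examples}.

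In this paper we answer it under the classical assumption that $Z$ is symmetric. For shifts taking two or three values, identifiability under unknown symmetric noise was studied by Bordes, Mottelet \& Vandekerkhove (2006) and Hunter, Wang \& Hettmansperger (2007). With arbitrary shifts, neither the law of $Z$ nor that of $\Gamma$ is identifiable, since a symmetric $\Gamma$ can be absorbed in the noise. We prove that $\theta$ is nevertheless identifiable for all $\eps<1/2$. We construct an estimator which uses neither $\eps$ nor the law of $Z$, and which attains (\ref{KGrate}) uniformly over all symmetric sub-Gaussian noises. Finally, we give an algorithm which reaches any fixed accuracy over this class in time polynomial in $d$. The coordinates of the noise may be dependent, its covariance is unknown, and it need not have a density.

Several ingredients come from earlier work. The imaginary part of a characteristic function is used as a measure of asymmetry by Feuerverger \& Mureika (1977). Butucea \& Vandekerkhove (2014) and Delaigle \& Hall (2016) eliminate an unknown symmetric convolution factor through the fact that its Fourier transform is real. That the shifts have a bounded effect at all frequencies, while a location error has a growing one, is the basis of KG and DIKL. Our algorithm uses filtering (Diakonikolas {\it et al.}, 2016), sum-of-squares relaxations (Hopkins \& Li, 2018; Kothari, Steinhardt \& Steurer, 2018) and, like DIKP, a reduction to a small number of directions. Two difficulties are specific to our setting. The phase is known only modulo $\pi$, and only where an unknown function is not too small. Moreover, removing far outliers destroys the convolution structure on which consistency depends.

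Section 2 establishes identifiability and describes the two procedures. The rates and the complexity bound are stated in Section 3. Section 4 contains examples and discusses the limits of the results, and the remaining proofs are in Section 5.

\section{Estimation procedure}

Throughout, $Z$ and $-Z$ have the same law. We write $|\cdot|$ for the Euclidean norm or the modulus, and $\varphi$, $\psi$ for the characteristic functions of $Z$, $X$. Thus $\varphi$ is real. The law of $\Gamma$ is $(1-\eps)\delta_0+\eps Q$ for some probability measure $Q$, with characteristic function $q$. Putting $\kappa=\eps/(1-\eps)<1$, we have
\begin{equation}\label{factor}
\psi(w)=(1-\eps)\,\varphi(w)\,e^{iw\cdot\theta}\,(1+\kappa q(w)),\qquad w\in\R^d .
\end{equation}
Both procedures rely on the elementary identity
\begin{equation}\label{cone}
|1+\kappa z|^2-(\Im z)^2=(\kappa+\Re z)^2+(1-\kappa^2)(1-|z|^2),\qquad z\in\mathbb C .
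\end{equation}
For $\lambda\in[0,1]$ let
$$
D_\lambda(z)=\left(|\Im z|-\lambda|z|\right)_+ .
$$
This function is $2$-Lipschitz in $z$ and nonincreasing in $\lambda$, and $D_\lambda(xz)=|x|D_\lambda(z)$ for real $x$. By (\ref{cone}), $D_\kappa(1+\kappa z)=0$ when $|z|\leq1$. Hence $e^{-iw\cdot\theta}\psi(w)$ stays in a double cone around the real axis, which depends neither on $\varphi$ nor on $Q$. Let $W$ be the standard Cauchy distribution. For $a\in\R^d$ and a unit vector $v$, define
$$
S(a,\lambda,v)=\left(\int_\R D_\lambda\big(e^{-iu\,v\cdot a}\psi(uv)\big)^2\,dW(u)\right)^{1/2}.
$$

\begin{theorem}\label{ident}
Let $v$ be a unit vector such that $\varphi(uv)\neq0$ for almost every $u\in\R$. Then $S(a,\kappa,v)=0$ if and only if $v\cdot a=v\cdot\theta$.
\end{theorem}

\begin{proof}
Put $x=v\cdot(\theta-a)$ and $z(u)=e^{iux}(1+\kappa q(uv))$. By (\ref{factor}) and continuity, $S(a,\kappa,v)=0$ if and only if $D_\kappa(z(u))=0$ for all $u$. This holds when $x=0$. If $x\neq0$, then $\Re z(0)>0>\Re z(\pi/x)$. At a zero of $\Re z$ we have $D_\kappa(z)=(1-\kappa)|z|\geq(1-\kappa)^2>0$.
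\end{proof}

\noindent{\it Discussion.} Two representations (\ref{model}) of the same law can be written with a common $\eps<1/2$. If the condition of Theorem \ref{ident} holds in all directions, they therefore have the same $\theta$. The proof gives no rate, because $q$ may oscillate arbitrarily fast and $z$ could leave the cone only for a very short time. Lemma \ref{cross} will exclude this, uniformly in $Q$.

\subsection{Minimum contrast estimator}

Let $S_n$ be defined as $S$, with $\psi$ replaced by $\psi_n(w)=n^{-1}\sum_je^{iw\cdot X_j}$. Let $V$ be a $1/2$-net of the unit sphere with at most $5^d$ elements, so that $|x|\leq2\max_{v\in V}|v\cdot x|$ for all $x$. For a confidence parameter $t\geq1$, put
$$
r=3\sqrt{(d+t)/n},\qquad 
\Theta_n(\lambda)=\Big\{a\in\R^d:\ \max_{v\in V}S_n(a,\lambda,v)<3r\Big\}.
$$
These sets are open, they increase with $\lambda$, and $\Theta_n(1)=\R^d$. Let $\hat\kappa$ be the smallest $\lambda\in\{0,1/n,\dots,1\}$ for which $\Theta_n(\lambda)$ is not empty. The estimator $\hat\theta_n$ is the first point of $\Theta_n(\hat\kappa)$ in a fixed enumeration of $\mathbb Q^d$.

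\subsection{A polynomial time procedure}\label{algo}

The net $V$ has exponential size. We replace the search for a frequency violating the cone condition by a semidefinite program. Let $k\geq2$ be a power of two. Let $\PP$ be the set of linear functionals $\Lambda$, on real polynomials of degree at most $2k$ in $v\in\R^d$, such that
$$
\Lambda(1)=1,\qquad \Lambda(|v|^{2k})\leq1,\qquad \Lambda(p^2)\geq0\quad\mbox{whenever }\deg p\leq k .
$$
This convex set contains the evaluations at the points of the unit ball. We extend $\Lambda$ to complex polynomials by linearity, and write
$$
\|y\|_\Lambda=\left(\Lambda((v\cdot y)^{2k})\right)^{1/2k},\qquad \Sigma_\Lambda=\Lambda(vv^\top).
$$
Let $T_k(s)=\sum_{j<k}(is)^j/j!$. Given a maximal frequency $U$, the polynomial
$$
G_\Lambda(y)=\Lambda\big(\Re T_k(Uv\cdot y)\big)
$$
plays the role of $\cos(Uv\cdot y)$. For a finite measure $m$ and $b\in\R^d$, put
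\begin{equation}\label{objective}
F_\Lambda(m,b)=\iint\left[(1-2\kappa^2)G_\Lambda(y-y')-G_\Lambda(y+y'-2b)\right]dm(y)\,dm(y').
\end{equation}
This is linear in $\Lambda$. With $\cos(w\cdot y)$ in place of $G_\Lambda(y)$, it would equal
\begin{equation}\label{exact}
2(\Im z)^2-2\kappa^2|z|^2,\qquad\mbox{where } z=\int e^{iw\cdot(y-b)}dm(y).
\end{equation}

The procedure receives an upper bound $\eps$ and a target accuracy $\Delta$. Its parameters $B,U,\delta,k,L,\beta$ do not depend on $d$ and are specified in Section \ref{proofs}. We set $R=L\sqrt d$.

\begin{enumerate}
\item {\it Centering.} From a first sample, compute a standard robust estimate $a_0$ with $|a_0-\theta|\leq B$. Draw a second sample and put $Y_j=X_j-a_0$, $j\leq n$.

\item {\it Truncation.} Start with the polynomial $P=0$. Maximize over $\Lambda\in\PP$, up to an additive error $1$,
$$
\frac1n\sum_{j=1}^n\|Y_j\|_\Lambda^{2k}\,\mathbf 1\{P(Y_j)\leq1,\ |Y_j|\leq R\}.
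$$
If the value found exceeds $L^{2k}$, add $R^{-2k}\|\cdot\|_\Lambda^{2k}$ to $P$ and repeat. Otherwise put
$$
N(y)=\max\{P(y)^{1/2k},|y|/R\},\qquad \chi=(1-2N)_+,\qquad 
\mu_n=\frac1n\sum_{j=1}^n\chi(Y_j)\delta_{Y_j}.
$$

\item {\it Correction.} Start with $a=a_0$. Maximize $F_\Lambda(\mu_n,a-a_0)$ over $\Lambda\in\PP$, up to an additive error $\delta$. If the value found is smaller than $4\delta$, return $a$. Otherwise take an orthonormal eigenbasis of $\Sigma_\Lambda$. For each eigenvector $v_j$ with eigenvalue at least $\beta/(2B^2)$, estimate $v_j\cdot\theta$ within $\beta/(3B)$ from fresh univariate observations $v_j\cdot X$. Replace the corresponding coordinates of $a$ by these estimates and repeat.
\end{enumerate}

The point of the second stage is that $N$ is a norm in which the noise is small. The weight of an observation then hardly depends on its noise, and the convolution structure is approximately preserved.

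\section{Main results}

We fix $\eps_0<1/2$ and suppose that $\eps\leq\eps_0$. The letters $c$, $C$, $\tau$, with or without index, denote positive constants which depend at most on $\eps_0$. No condition is imposed on $\theta$ or $Q$. Besides symmetry, we use one of the following assumptions.

\medskip
\noindent{\bf Assumption A} For every unit vector $v$, $\varphi(uv)\neq0$ for almost every $u\in\R$.

\medskip
\noindent{\bf Assumption B} For every $w\in\R^d$, $E\,e^{w\cdot Z}\leq e^{|w|^2/2}$.

\medskip
Assumption A requires no moments. Assumption B implies it, since $\varphi$ is then analytic.

\begin{proposition}\label{conc}
With probability at least $1-e^{-t}$, we have $|S_n(a,\lambda,v)-S(a,\lambda,v)|\leq2r$ for all $a\in\R^d$, $\lambda\in[0,1]$ and $v\in V$. On this event, $\max_{v\in V}S(\hat\theta_n,\kappa,v)\leq6r$.
\end{proposition}

The first bound shows that $\hat\theta_n$ selects a suitable range of frequencies by itself.

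\begin{theorem}\label{oracle}
There exist $\tau\in(0,1)$ and $C$ with the following property. For $U>0$ let
$$
\omega(U)^2=\inf\left\{\int_A\varphi(uv)^2dW(u):\ v\in V,\ A\subset[0,U],\ \Leb(A)\geq\tau U\right\}.
$$
With probability at least $1-e^{-t}$, for every $U$ such that $\omega(U)\geq Cr$,
\begin{equation}\label{oracleineq}
|\hat\theta_n-\theta|\leq\frac CU\left(\eps+\frac r{\omega(U)}\right).
\end{equation}
In particular, under Assumption A and with $t=\log(en)$, the estimator $\hat\theta_n$ converges in probability to $\theta$, uniformly in $\theta$, $Q$ and $\eps\leq\eps_0$.
\end{theorem}

\begin{theorem}\label{rate}
Under Assumption B, if $n\geq C(d+t)$, then with probability at least $1-e^{-t}$
$$
|\hat\theta_n-\theta|\leq C\left(\sqrt{\frac{d+t}n}+\frac{\eps}{\sqrt{\log\left(e+n\eps^2/(d+t)\right)}}\right).
$$
\end{theorem}

Our model contains the case $Z\sim N(0,I_d)$. There the minimax error is bounded from below by a constant times $\sqrt{d/n}$, and by a constant times (\ref{KGrate}) according to KG. For constant $t$, Theorem \ref{rate} is therefore rate optimal in every fixed dimension. It is also optimal, with constants free of $d$, when $n\eps^2\leq d$ or $n\eps^2\geq d^2$.

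In the last theorem we count operations on real numbers.

\begin{theorem}\label{poly}
Let Assumption B hold and let $\Delta\in(0,1)$. The procedure of Section \ref{algo} can be tuned, from $\eps_0$ and $\Delta$ only, so that it uses at most $(2d)^K$ observations and operations, where $K=\exp(C/\Delta^2)$, and returns a point $a$ such that $|a-\theta|\leq\Delta$ with probability at least $0.9$.
\end{theorem}

\section{Examples and limitations}\label{examples}

\noindent{\it Other noises.} Fix $d$ and $t$. If $|\varphi(w)|$ is bounded from below by a multiple of $(1+|w|)^{-s}$, as for Laplace noise, then $\omega(U)$ is at least of order $U^{-s-1/2}$ and (\ref{oracleineq}) gives the rate $n^{-1/(2s+1)}$. For symmetric $\alpha$-stable noise, including Cauchy noise, it gives $(\log n)^{-1/\alpha}$. The estimator is the same in all cases. We do not claim that these two rates are optimal.

\medskip
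\noindent{\it Fixed shifts.} Proposition \ref{conc} and Theorems \ref{oracle} and \ref{rate} also hold when $X_j=\theta+Z_j+\gamma_j$, with deterministic $\gamma_j$ of which at most $\eps n$ are nonzero. Indeed $E\psi_n$ still has the form (\ref{factor}), and the proofs use only the independence of the observations.

\medskip
\noindent{\it Role of the assumptions.} Symmetry cannot be replaced by centering. Take $d=1$, $\theta=0$, $Z\sim N(0,1/2)$ and $\Gamma$ Bernoulli with parameter $\eps$. The same observations arise from $\theta'=\eps$, $\Gamma'=0$ and the centered noise $Z'=Z+\Gamma-\eps$, which satisfies Assumption B. An error $\eps/2$ is then unavoidable. For $\eps=1/2$ the two atoms of $\Gamma$ can be exchanged, so that $\theta$ is not identifiable. Some condition on $\varphi$ is also needed: DIKL show that consistency fails for a known noise with compactly supported characteristic function.

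\medskip
\noindent{\it What is not settled.} For $d<n\eps^2<d^2$, the bound of Theorem \ref{rate} may exceed the Gaussian lower bound by a factor of order $\sqrt{\log d}$. The exponent $K$ in Theorem \ref{poly} is large, and we do not obtain the rate of Theorem \ref{rate} in polynomial time. Our constants come from a pigeonhole argument and are not meant for numerical use.

\section{Auxiliary results and Proofs}\label{proofs}

The first lemma is a quantitative form of the proof of Theorem \ref{ident}. The use of an intermediate value argument together with Bohr sets goes back to Green \& Konyagin (2009).

\begin{lemma}\label{cross}
There exist $c_0,\tau\in(0,1)$ such that the following holds. Let $q$ be the Fourier transform of a positive measure on $\R$ of mass at most $1$, let $0\leq\kappa\leq\kappa_0=\eps_0/(1-\eps_0)$, and let $T>0$ satisfy $T\geq200\kappa$. Then
$$
\Leb\left\{s\in[0,T]:\ D_\kappa\big(e^{is}(1+\kappa q(s))\big)\geq c_0\min(T,1)\right\}\geq\tau T .
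$$
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that for each $\eta\in(0,1)$ there is $\tau'(\eta)>0$ such that, for every complex measure $\sigma$ on $\R$ of total variation less than $1$, the function $f(s)=\cos s+\Re\int e^{isy}d\sigma(y)$ satisfies
\begin{equation}\label{small}
\Leb\{s\in[-1,\pi+1]:\ |f(s)|\leq\eta\}\geq\tau'(\eta).
\end{equation}
Put $\alpha=\eta/8$ and $b(m)=\alpha\lceil2\pi/\alpha\rceil^{-m}$. Let $M(m)>m$ be an integer valued function, depending only on $\eta$, to be chosen below. List distinct intervals $I_j=[l_j,l_j+1)$, $l_j\in\mathbb Z$, which together carry $\sigma$, in such a way that $p_j=|\sigma|(I_j)$ is nonincreasing. Then $p_j\leq1/j$. Let $m_0=1$ and $m_{i+1}=M(m_i)$. Since $\sum p_j<1$, there is $m=m_i$, with $i<\lceil1/\alpha\rceil$, such that $\sum_{m<j\leq M(m)}p_j\leq\alpha$.

Write $f=f_1+f_2+f_3$. Here $f_1$ contains $\cos s$ and the intervals with $j\leq m$, $f_2$ those with $m<j\leq M(m)$, and $f_3$ the remaining part $\sigma_3$ of $\sigma$. We have $|f_2|\leq\alpha$. Since $f_1(0)>0>f_1(\pi)$, there is $s_0\in(0,\pi)$ with $f_1(s_0)=0$. Let
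$$
\mathcal B=\{h\in[-\alpha,\alpha]:\ |e^{ihl_j}-1|\leq\alpha\mbox{ for all }j\leq m\}.
$$
Divide the unit circle into $\lceil2\pi/\alpha\rceil$ equal arcs. On some subset of $[0,\alpha]$ of measure at least $b(m)$, each $e^{ihl_j}$, $j\leq m$, stays in a single arc. Subtracting one of its points from this subset gives $\Leb(\mathcal B)\geq b(m)$. For $h\in\mathcal B$ and $y\in I_j$, $j\leq m$, we have $|e^{ihy}-1|\leq2\alpha$. Therefore $|f_1|\leq3\alpha$ on $s_0+\mathcal B$.

For the last part, with absolute constants,
\begin{eqnarray*}
\int_{-1}^{\pi+1}f_3^2&\leq& C\int_\R\left|\int e^{isy}d\sigma_3(y)\right|^2e^{-s^2/2}ds
\ \leq\ C\iint e^{-(y-y')^2/2}\,d|\sigma_3|(y)\,d|\sigma_3|(y')\\
&\leq& C\sum_{j>M(m)}p_j^2\ \leq\ \frac C{M(m)} .
\end{eqnarray*}
The third inequality uses $2p_jp_{j'}\leq p_j^2+p_{j'}^2$ and the fact that the $l_j$ are distinct integers. We choose $M(m)$ so large that $C/M(m)\leq8\alpha^2b(m)$. Then $|f_3|>4\alpha$ on a subset of $[-1,\pi+1]$ of measure at most $b(m)/2$. Hence $|f|\leq8\alpha$ on a set of measure at least $b(m)/2$. As $m$ is bounded in terms of $\eta$, this proves (\ref{small}).

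\noindent{\bf Step 2.} Let $z(s)=e^{is}(1+\kappa q(s))$, and suppose first that $T\geq4\pi$. For each integer $j$, the function $s\mapsto\Re z(2\pi j+s)$ has the form considered in Step 1. Take $\eta=(1-\kappa_0)^2/2$. Where $|\Re z|\leq\eta$, we have
$$
D_\kappa(z)\geq(1-\kappa)|z|-|\Re z|\geq(1-\kappa_0)^2-\eta=\eta .
$$
The intervals $2\pi j+[-1,\pi+1]$, $1\leq j\leq\lfloor T/2\pi\rfloor-1$, are disjoint and contained in $[0,T]$, and there are at least $T/(6\pi)$ of them.

Suppose now that $T<4\pi$. For $s\in[T/20,T/10]$ we have $\sin s\geq2s/\pi\geq T/32$, so that $D_\kappa(z(s))\geq\sin s-3\kappa\geq T/64$. The lemma follows with $c_0=\min(\eta,1/64)$ and $\tau=\min(1/20,\tau'(\eta)/(6\pi))$.
\end{proof}

From now on $c_0$ and $\tau$ are the constants of Lemma \ref{cross}.

\begin{lemma}\label{remez}
Under Assumption B there is $C_1$ such that, for every unit vector $v$ and every $U\geq1$,
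$$
\Leb\left\{u\in[0,U]:\ |\varphi(uv)|<e^{-C_1U^2}\right\}\leq\tau U/2 .
$$
Consequently $\omega(U)\geq e^{-C_2U^2}$ for $U\geq1$.
\end{lemma}

\begin{proof}
We use the inequality of Remez (1936): if $p$ is a real polynomial of degree at most $m$ and $A\subset[0,U]$ has positive measure, then $\sup_{[0,U]}|p|\leq(4U/\Leb(A))^m\sup_A|p|$.

The function $u\mapsto\varphi(uv)$ is entire and bounded by $e^{|u|^2/2}$ on $\mathbb C$. Let $x=16/\tau$ and $m=\lceil x^2U^2\rceil$, and let $p$ be its Taylor polynomial of degree $m$. Cauchy's estimates on the circle of radius $xU$ give, for $u\in[0,U]$,
$$
|\varphi(uv)-p(u)|\leq\frac{e^{x^2U^2/2}x^{-m}}{x-1}\leq\frac{(\tau/8)^m}{15}.
$$
If $|\varphi(uv)|<(\tau/8)^m/2$ on a subset of $[0,U]$ of measure at least $\tau U/2$, then $1=p(0)\leq1/2+1/15$, which is absurd. This proves the first claim. The second follows because the density of $W$ is at least $1/(\pi(1+U^2))$ on $[0,U]$.
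\end{proof}

\begin{proof}[Proof of Proposition \ref{conc}]
Fix $v$. The $L^2(W)$ norm of $u\mapsto(\psi_n-\psi)(uv)$ has expectation at most $n^{-1/2}$, and it changes by at most $2/n$ when one observation is changed. By the bounded differences inequality and a union bound, with probability at least $1-e^{-t}$ these norms are at most
$$
n^{-1/2}\left(1+\sqrt{2(t+d\log5)}\right)\leq r
$$
for all $v\in V$. The first claim follows since $D_\lambda$ is $2$-Lipschitz. On this event $\theta\in\Theta_n(\lambda)$ for all $\lambda\geq\kappa$, so that $\hat\kappa\leq\kappa+1/n$. As $|\psi|\leq1$, we get
$S(\hat\theta_n,\kappa,v)\leq S(\hat\theta_n,\hat\kappa,v)+1/n\leq5r+1/n\leq6r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oracle}]
Let $v\in V$, $a\in\R^d$ and $x=|v\cdot(\theta-a)|>0$. Changing $v$ into $-v$ affects neither $S$ nor $\varphi(uv)$, so we may assume that $x=v\cdot(\theta-a)$. We apply Lemma \ref{cross} to $s\mapsto q(sv/x)$ with $T=Ux$, and put $s=ux$. By (\ref{factor}),
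\begin{equation}\label{sep}
S(a,\kappa,v)\geq\frac{c_0}2\min(Ux,1)\,\omega(U)\qquad\mbox{whenever }Ux\geq200\kappa .
\end{equation}
Take $a=\hat\theta_n$ on the event of Proposition \ref{conc}, and suppose that $\omega(U)\geq24r/c_0$. Then either $Ux<200\kappa\leq400\eps$, or $\min(Ux,1)\leq12r/(c_0\omega(U))\leq1/2$. In both cases $Ux\leq400\eps+12r/(c_0\omega(U))$. Maximizing over $v\in V$ gives (\ref{oracleineq}).

Under Assumption A, the measure of $\{u\in[0,U]:|\varphi(uv)|<s\}$ tends to $0$ with $s$. Since $V$ is finite, $\omega(U)>0$ for every $U$. Consistency follows by letting first $n$ and then $U$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
The condition on $n$ makes $r$ smaller than any prescribed constant. If $\eps\leq e^{2C_2}r$, we take $U=1$ in (\ref{oracleineq}), and Lemma \ref{remez} gives the bound $Cr$. Otherwise we take $U^2=\log(\eps/r)/(2C_2)\geq1$. Then $\omega(U)\geq\sqrt{r/\eps}\geq\sqrt r\geq Cr$ and $r/\omega(U)\leq\sqrt{r\eps}\leq\eps$. The error is at most $C\eps/\sqrt{\log(\eps/r)}$, which is of the announced order.
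\end{proof}

We turn to Theorem \ref{poly}. Two published results are used.

\begin{enumerate}[(R1)]
\item Diakonikolas, Hopkins, Pensia \& Tiegel (2024) prove that there is an absolute constant $c_1$ such that, under Assumption B and for every integer $k\geq1$, the polynomial $(c_1\sqrt k)^{2k}|v|^{2k}-E(v\cdot Z)^{2k}$ is a sum of squares.
\item Let $\eps_1<1/2$. Suppose that among $n$ given points of $\R^d$, an unknown subset of at least $(1-\eps_1)n$ points has empirical covariance at most $2I_d$. The filter algorithm of Zhu, Jiao \& Steinhardt (2022) computes in polynomial time a point whose distance to the mean of this subset is bounded in terms of $\eps_1$ only.
\end{enumerate}

\begin{lemma}\label{pseudo}
Let $\Lambda\in\PP$.
\begin{enumerate}[i)]
\item For $j\leq2k$, we have $|\Lambda(\prod_{l\leq j}v\cdot y_l)|\leq\prod_{l\leq j}\|y_l\|_\Lambda$.
\item The map $\|\cdot\|_\Lambda$ is a seminorm, $\|y\|_\Lambda\leq|y|$, and $\Lambda$ is bounded by $1$ in modulus on monomials.
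\item The matrix $\Sigma_\Lambda$ is positive semidefinite, with trace at most $1$.
\item Under Assumption B, $E\|Z\|_\Lambda^{2k}\leq(c_1\sqrt k)^{2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality holds for $\Lambda$ on polynomials of degree at most $k$. For i), complete the product to $2k$ factors with the constant $1$, and split it repeatedly into halves; recall that $2k$ is a power of two. The triangle inequality follows from i) and the binomial formula. The polynomial $|y|^{2k}|v|^{2k}-(v\cdot y)^{2k}$ is a sum of squares, so that $\|y\|_\Lambda\leq|y|$. With i) this bounds the monomials. Repeated use of Cauchy--Schwarz gives $(\Lambda|v|^2)^k\leq\Lambda|v|^{2k}\leq1$, hence iii). Finally, iv) is (R1).
\end{proof}

The next lemma says that $G_\Lambda$ behaves like a positive definite function, up to the remainder
$$
H(x)=\sum_{j=k}^{2k}\frac{(Ux)^j}{j!},\qquad x\geq0 .
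$$

\begin{lemma}\label{kernel}
Let $\Lambda\in\PP$ and drop it from the notation.
\begin{enumerate}[i)]
\item $|G(y)|\leq1+H(\|y\|)$.
\item For every signed measure $m$ with finite moments,
$$
J(m):=\iint G(y-y')\,dm(y)\,dm(y')\geq-\iint H(\|y\|+\|y'\|)\,d|m|(y)\,d|m|(y').
$$
\item $|G(y+h)-G(y)|\leq2\big(1+H(\|y\|)\big)\big(U\sqrt{h^\top\Sigma h}+H(\|h\|)\big)+H(\|y\|+\|h\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $s$ we have $|T_k(s)-e^{is}|\leq s^k/k!$. Hence the univariate polynomials
$$
1+\frac{s^k}{k!}\pm\Re T_k(s),\qquad 
2+2\Big(\frac{s^k}{k!}\Big)^2-|T_k(s)|^2,\qquad 
2s^2+2\Big(\frac{s^k}{k!}\Big)^2-|T_k(s)-1|^2
$$
are nonnegative. They are therefore sums of squares of polynomials of degree at most $k$. Substitute $s=Uv\cdot y$, write $\xi_y=T_k(Uv\cdot y)$, and apply $\Lambda$ and Lemma \ref{pseudo}. This gives i), and also
\begin{equation}\label{xi}
\Lambda|\xi_y|^2\leq2\big(1+H(\|y\|)\big)^2,\qquad 
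\Lambda|\xi_h-1|^2\leq2\big(U\sqrt{h^\top\Sigma h}+H(\|h\|)\big)^2 .
\end{equation}
The difference $T_k(s)T_k(s')-T_k(s+s')$ is the sum of the terms $(is)^j(is')^l/(j!\,l!)$ with $j,l<k$ and $j+l\geq k$. By Lemma \ref{pseudo} i),
\begin{equation}\label{mult}
|\Lambda(\xi_y\xi_{y'})-\Lambda(\xi_{y+y'})|\leq H(\|y\|+\|y'\|).
\end{equation}
Since $\bar\xi_y=\xi_{-y}$, claim ii) follows from (\ref{mult}) and $\Lambda|\int\xi_y\,dm(y)|^2\geq0$. Claim iii) follows from (\ref{mult}), (\ref{xi}) and the Cauchy--Schwarz inequality applied to $\Lambda(\xi_y(\xi_h-1))$.
\end{proof}

\begin{lemma}\label{univ}
Let $d=1$ and let Assumption B hold. Suppose that $\kappa$ and an interval of length at most $C$ containing $\theta$ are given. For $\eta,p\in(0,1)$, one can compute a point within $\eta$ of $\theta$, with probability at least $1-p$, using a number of observations and operations polynomial in $e^{1/\eta^2}$ and $\log(2/p)$.
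\end{lemma}

\begin{proof}
Write $S(a)=S(a,\kappa,1)$. By (\ref{sep}) with $U=200/\eta$ and Lemma \ref{remez}, we have $S(a)\geq s:=e^{-C/\eta^2}$ when $|a-\theta|\geq\eta$. On the other hand,
$$
S(a)^2\leq4\int\min(2,|u(a-\theta)|)^2\,dW(u)\leq C|a-\theta| .
$$
A grid of mesh $cs^2$ in the given interval thus contains a point where $S\leq s/4$. At each grid point compute $S_n$, with $W$ replaced by the empirical measure of $n$ independent Cauchy variables. The integrand lies in $[0,1]$. By Proposition \ref{conc} and Hoeffding's inequality, all these values are within $s/4$ of $S$ with probability at least $1-p$, for some $n$ polynomial in $1/s$ and $\log(2/p)$. Their minimizer satisfies $S\leq3s/4$, and is therefore within $\eta$ of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Since $\eps$ is only an upper bound in (\ref{model}), we may assume that $\eps=\eps_0\geq1/4$. Apply (R2) with $\eps_1=(\eps_0+1/2)/2$ to $Cd$ observations. With probability at least $0.99$, the unshifted ones form a fraction at least $1-\eps_1$, their empirical covariance is at most $2I_d$, and their mean is within $1$ of $\theta$. We obtain $a_0$ such that $h_0=\theta-a_0$ satisfies $|h_0|\leq B$, where $B\geq1$ depends only on $\eps_0$. We condition on $a_0$ and put $Y=X-a_0=h_0+Z+\Gamma$.

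The parameters are
$$
U=\frac{200}\Delta,\qquad \delta=\frac{c_0^2}{16}\,e^{-2C_1U^2},\qquad L=\frac k{300\,U},
$$
where $k$ is the smallest power of two larger than $C_3U^2/\delta^2$. The constant $C_3$ is taken large enough for the inequalities below. In particular $L\geq B+c_1\sqrt k$. The value of $\beta$ is given in Step 6.

We use the following bound repeatedly. If $m$ is a positive measure of mass at most $1$ and $x\geq0$ is a function with norm at most $50L$ in $L^{2k}(m)$, then, as $j!\geq(k/e)^j$ for $j\geq k$,
\begin{equation}\label{rem}
\int H(x)\,dm\leq\sum_{j\geq k}\left(\frac{50\,eUL}k\right)^j\leq2^{1-k}.
\end{equation}

\noindent{\bf Step 1.} {\it The truncation terminates and the noise is small for $N$.} Consider the quantity $n^{-1}\sum_j\min(P(Y_j),2)$, which lies in $[0,2]$. If $P(Y_j)\leq1$ and $|Y_j|\leq R$, an update increases $P(Y_j)$ by at most $1$. Each update thus increases this quantity by at least $(L/R)^{2k}=d^{-k}$, and the number $\ell$ of updates is at most $2d^k$. At the end,
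$$
P=\ell R^{-2k}\|\cdot\|_{\Lambda_*}^{2k},\qquad \ell R^{-2k}\leq2L^{-2k},
$$
where $\Lambda_*\in\PP$ is the average of the selected functionals (any element of $\PP$ if $\ell=0$). Hence $N$ is a norm and $N(y)\leq2\|y\|_{\Lambda_*}/L+|y|/R$.

In what follows, expectations refer to a new observation, $N$ being held fixed. By Lemma \ref{pseudo} and $E|Z|\leq\sqrt d$,
\begin{equation}\label{rho}
\rho:=E\,N(h_0+Z)\leq\frac{3B+2c_1\sqrt k+1}L\leq\frac{CU}{\sqrt k}\leq\frac\delta{16}.
\end{equation}

\noindent{\bf Step 2.} {\it Sampling error.} Let $\mu$ be the law of $Y$ multiplied by $\chi$. Consider the sets $\{y:p(y)\leq s,\ |y|\leq s'\}$, where $p$ is a polynomial of degree at most $2k$ and $s'\leq R$. They form a Vapnik--Chervonenkis class of dimension at most $C(d+1)^{2k}$. For each monomial of degree at most $2k$, the expected supremum over this class of the difference between its empirical and true integrals is at most $CR^{2k}(d+1)^k/\sqrt n$, see van der Vaart \& Wellner (1996). There are at most $(d+1)^{2k}$ monomials, and $R\leq k\sqrt d$. For any prescribed $C'$ we can therefore choose $n\leq(2d)^{Ck^2}$ such that all these differences are at most $(2d)^{-C'k^2}$, with probability at least $0.99$. We work on this event.

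The class contains $\{N\leq s\}$ for $s\leq1$, and $\chi=2\int_0^{1/2}\mathbf 1\{N\leq s\}\,ds$. The same bound thus holds for the moments of $\mu_n-\mu$. For $\Lambda\in\PP$ and $|b|\leq2B$, consider the polynomial $\|y\|_\Lambda^{2k}$ and the integrand of (\ref{objective}). By Lemma \ref{pseudo} ii) and $U,B\leq k$, the moduli of their coefficients sum to at most $(2d)^{Ck^2}$. As $\delta\geq1/k$, a large enough $C'$ gives, for all such $\Lambda$ and $b$,
\begin{equation}\label{sampling}
E\left[\|Y\|_\Lambda^{2k}\,\mathbf 1\{N(Y)\leq1\}\right]\leq(2L)^{2k},\qquad 
|F_\Lambda(\mu_n,b)-F_\Lambda(\mu,b)|\leq\delta .
\end{equation}
The first inequality uses the stopping rule of the truncation.

\noindent{\bf Step 3.} {\it The convolution structure is restored.} Let $\Pi$ be the law of $Z$, let $Q'=\chi Q$, and let $\nu$ be the law of $\Gamma$ multiplied by $\chi$. Since $\chi(0)=1$,
$$
\nu=(1-\eps)(\delta_0+\kappa Q').
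$$
Put $\mu'=\delta_{h_0}*\Pi*\nu$. The measures $\mu$ and $\mu'$ are obtained by giving to $Y$ the weights $\chi(Y)$ and $\chi(\Gamma)$ respectively. The total variation norm of $\mu-\mu'$ is therefore at most $E|\chi(Y)-\chi(\Gamma)|\leq2\rho$.

We next bound the moments of $\nu$. The event $\{N(h_0+Z)\leq1/2\}$ is independent of $\Gamma$ and has probability at least $1/2$, by (\ref{rho}). On this event, $\chi(\Gamma)>0$ implies $N(Y)\leq1$. By (\ref{sampling}), Lemma \ref{pseudo} and Minkowski's inequality, for every $\Lambda\in\PP$,
$$
\int\|\gamma\|_\Lambda^{2k}d\nu(\gamma)\leq2E\left[\big(\|Y\|_\Lambda+\|h_0+Z\|_\Lambda\big)^{2k}\mathbf 1\{N(Y)\leq1\}\right]\leq2(3L)^{2k}.
$$
Recall that $Q'\leq4\nu$. The $L^{2k}$ norm of $\|\cdot\|_\Lambda$ is thus at most $L$ under $\Pi$, at most $2L$ under $\mu$, at most $6L$ under $\nu$ and $Q'$, and at most $7L$ under $\mu'$. Together with $B\leq L$, these bounds allow us to apply (\ref{rem}) to every remainder below.

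By Lemma \ref{kernel} i), the integrand of (\ref{objective}) is bounded in modulus by $2+2H(\|y\|_\Lambda+\|y'\|_\Lambda+4B)$. Hence $|F_\Lambda(\mu,b)-F_\Lambda(\mu',b)|\leq8\rho+C2^{-k}\leq\delta$, and
\begin{equation}\label{compare}
|F_\Lambda(\mu_n,b)-F_\Lambda(\mu',b)|\leq2\delta,\qquad \Lambda\in\PP,\quad |b|\leq2B .
\end{equation}
In the next two steps, $a$ is a point such that $h=\theta-a$ satisfies $|h|\leq B$, and $b=a-a_0=h_0-h$.

\noindent{\bf Step 4.} {\it A distant point is detected.} Suppose that $|h|\geq\Delta$, and let $v_0=h/|h|$. Let $q'$ be the Fourier transform of $Q'$, and
$$
z(u)=\int e^{iuv_0\cdot(y-b)}d\mu'(y)=(1-\eps)\,\varphi(uv_0)\,e^{iu|h|}\,(1+\kappa q'(uv_0)).
$$
Apply Lemma \ref{cross} with $T=U|h|\geq200$, and Lemma \ref{remez}. They give $u\in[0,U]$ such that $D_\kappa(z(u))\geq(c_0/2)e^{-C_1U^2}$. At this frequency the quantity (\ref{exact}) is at least $2D_\kappa(z(u))^2\geq8\delta$. Let $\Lambda$ be the evaluation at $uv_0/U$. Then $|G_\Lambda(y)-\cos(uv_0\cdot y)|\leq H(\|y\|_\Lambda)$, so that $F_\Lambda(\mu',b)\geq8\delta-C2^{-k}\geq7\delta$. By (\ref{compare}), the maximum of $F_\Lambda(\mu_n,b)$ is at least $5\delta$, and the procedure does not stop at $a$.

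\noindent{\bf Step 5.} {\it A large value reveals the error.} We prove that, for every $\Lambda\in\PP$,
\begin{equation}\label{sound}
F_\Lambda(\mu',b)\leq\delta+C_4U\sqrt{h^\top\Sigma_\Lambda h}.
\end{equation}
With $m=\Pi*\nu$ we have
$$
F_\Lambda(\mu',b)=\iint\left[(1-2\kappa^2)G_\Lambda(y-y')-G_\Lambda(y+y'+2h)\right]dm(y)\,dm(y').
$$
By Lemma \ref{kernel} iii) and (\ref{rem}), this differs from its value $F^0$ at $h=0$ by at most $C(U\sqrt{h^\top\Sigma_\Lambda h}+2^{-k})$. It remains to show that $F^0\leq C2^{-k}$.

Let a tilde denote the reflection of a measure through the origin. Put $\sigma=\delta_0+\kappa Q'$ and $\sigma_1=\kappa\delta_0+(Q'+\tilde Q')/2$, and let $p\leq1$ be the mass of $Q'$. Identity (\ref{cone}), applied to $z=q'(w)$, is the Fourier transform of
$$
\frac{\sigma*\sigma+\tilde\sigma*\tilde\sigma}2-(1-2\kappa^2)\,\sigma*\tilde\sigma
=2\kappa^2\left[\sigma_1*\tilde\sigma_1+(1-\kappa^2)(\delta_0-Q'*\tilde Q')\right].
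$$
Moreover,
$$
\delta_0-Q'*\tilde Q'=(1-p^2)\delta_0+\frac12\iint(\delta_\gamma-\delta_{\gamma'})*(\delta_{-\gamma}-\delta_{-\gamma'})\,dQ'(\gamma)\,dQ'(\gamma').
$$
We convolve with $\Pi*\Pi$, which equals $\Pi*\tilde\Pi$ by the symmetry of the noise, and integrate the even function $G_\Lambda$. Since $(1-\eps)\kappa=\eps$, this gives
\begin{eqnarray*}
-\frac{F^0}{2\eps^2}&=&J(\Pi*\sigma_1)+(1-\kappa^2)(1-p^2)J(\Pi)\\
&&+\ \frac{1-\kappa^2}2\iint J\big(\Pi*(\delta_\gamma-\delta_{\gamma'})\big)\,dQ'(\gamma)\,dQ'(\gamma').
\end{eqnarray*}
By Lemma \ref{kernel} ii) and (\ref{rem}), each of the three terms is at least $-C2^{-k}$. This proves (\ref{sound}), with a constant $C_4\geq1$.

\noindent{\bf Step 6.} {\it Conclusion.} Put $\beta=(\delta/(C_4U))^2$. Suppose that $|h|\leq B$ and that the procedure does not stop at $a$. By (\ref{compare}) and (\ref{sound}), the selected functional satisfies $h^\top\Sigma_\Lambda h\geq\beta$. The eigenvalues smaller than $\beta/(2B^2)$ contribute at most $\beta/2$ to this quadratic form. As the trace is at most $1$, there are at most $2B^2/\beta$ retained eigenvectors, and they satisfy $\sum_j(v_j\cdot h)^2\geq\beta/2$. If the univariate estimates have the required accuracy, the correction decreases $|h|^2$ by at least
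$$
\frac\beta2-\frac{2B^2}\beta\cdot\frac{\beta^2}{9B^2}\geq\frac\beta4 .
$$
The condition $|h|\leq B$ is therefore preserved, and there are at most $4B^2/\beta$ corrections. We abort the procedure if this number is exceeded. By Step 4, the returned point is within $\Delta$ of $\theta$.

At most $8B^4/\beta^2$ univariate estimates are needed. Conditionally on the past, the fresh observations $v_j\cdot X$ follow (\ref{model}) with $d=1$ and satisfy Assumption B, and $|v_j\cdot\theta-v_j\cdot a|\leq B$. By Lemma \ref{univ}, all these estimates succeed with probability at least $0.99$, at a total cost $\exp(C/\beta^2)$. The overall probability of failure is at most $0.03$.

Finally, $\PP$ is a bounded set with nonempty relative interior, defined by linear constraints and one matrix inequality of size at most $(d+1)^k$. Each maximization is a semidefinite program, which can be solved to the stated accuracy in $(2d)^{Ck^2}$ operations. There are at most $2d^k+4B^2/\beta+2$ of them. Since $k^2$ and $\beta^{-2}$ are at most $\exp(C/\Delta^2)$, the theorem follows.
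\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bordes, L., Mottelet, S. \& Vandekerkhove, P. (2006). Semiparametric estimation of a two-component mixture model. {\it Ann. Statist.} {\bf 34}.

Butucea, C. \& Vandekerkhove, P. (2014). Semiparametric mixtures of symmetric distributions. {\it Scand. J. Statist.} {\bf 41}.

Cai, T. T. \& Jin, J. (2010). Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. {\it Ann. Statist.} {\bf 38}.

Carpentier, A., Delattre, S., Roquain, E. \& Verzelen, N. (2021). Estimating minimum effect with outlier selection. {\it Ann. Statist.} {\bf 49}.

Chen, M., Gao, C. \& Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. {\it Ann. Statist.} {\bf 46}.

Delaigle, A. \& Hall, P. (2016). Methodology for non-parametric deconvolution when the error distribution is unknown. {\it J. R. Stat. Soc. B} {\bf 78}.

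Diakonikolas, I., Hopkins, S. B., Pensia, A. \& Tiegel, S. (2024). SoS certifiability of subgaussian distributions and its algorithmic applications. arXiv:2410.21194.

Diakonikolas, I., Iakovidis, G., Kane, D. M. \& Liu, S. (2026). Sample complexity bounds for robust mean estimation with mean-shift contamination. arXiv:2602.22130.

Diakonikolas, I., Iakovidis, G., Kane, D. M. \& Pittas, T. (2025). Efficient multivariate robust mean estimation under mean-shift contamination. arXiv:2502.14772.

Diakonikolas, I., Kamath, G., Kane, D. M., Li, J., Moitra, A. \& Stewart, A. (2016). Robust estimators in high dimensions without the computational intractability. {\it Proc. FOCS}.

Efron, B. (2004). Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. {\it J. Amer. Statist. Assoc.} {\bf 99}.

Feuerverger, A. \& Mureika, R. A. (1977). The empirical characteristic function and its applications. {\it Ann. Statist.} {\bf 5}.

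Green, B. \& Konyagin, S. (2009). On the Littlewood problem modulo a prime. {\it Canad. J. Math.} {\bf 61}.

Hopkins, S. B. \& Li, J. (2018). Mixture models, robustness, and sum of squares proofs. {\it Proc. STOC}.

Huber, P. J. (1964). Robust estimation of a location parameter. {\it Ann. Math. Statist.} {\bf 35}.

Hunter, D. R., Wang, S. \& Hettmansperger, T. P. (2007). Inference for mixtures of symmetric distributions. {\it Ann. Statist.} {\bf 35}.

Kalavasis, A., Kothari, P. K., Li, S. \& Zampetakis, M. (2026). Learning mixture models via efficient high-dimensional sparse Fourier transforms. arXiv:2601.05157.

Kotekal, S. \& Gao, C. (2025). Optimal estimation of the null distribution in large-scale inference. {\it IEEE Trans. Inform. Theory} {\bf 71}. arXiv:2401.06350.

Kothari, P. K., Steinhardt, J. \& Steurer, D. (2018). Robust moment estimation and improved clustering via sum of squares. {\it Proc. STOC}.

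Remez, E. J. (1936). Sur une propri\'et\'e des polyn\^omes de Tchebycheff. {\it Comm. Inst. Sci. Kharkow} {\bf 13}.

van der Vaart, A. W. \& Wellner, J. A. (1996). {\it Weak Convergence and Empirical Processes}. Springer.

Wang, Q., Chai, S. \& Gao, C. (2026). Adaptive confidence intervals in Efron's Gaussian two-groups model. arXiv:2604.26992.

Zhu, B., Jiao, J. \& Steinhardt, J. (2022). Robust estimation via generalized quasi-gradients. {\it Inf. Inference} {\bf 11}. arXiv:2005.14073.

\endgroup

\end{document}
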